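\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Kbar}{\overline K}
\newcommand{\dtau}{d^{\tau}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\KS}{\mathrm{KS}}
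\begin{document}

\title{Disintegrated differential equations on every algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every algebraic curve over a differential field of characteristic zero carries infinitely many pairwise orthogonal, disintegrated strongly minimal sets, and we write down their equations. This answers a question of Rosen, for which Dupuy and Freitag gave examples of genus $3$, $5$ and $7$. We also determine which curves carry such a set defined by a global Kodaira-Spencer form. In every genus $g\geq 2$ and every Kodaira-Spencer rank $1\leq r\leq g$ we give a curve over $\QQ(t)$ with simple Jacobian, and decide exactly which of its global forms over $\CC(t)$ are disintegrated. The main tool is a trace map for logarithmic Kodaira-Spencer forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the model theory of differentially closed fields reduces to questions about strongly minimal sets. By the trichotomy of Hrushovski and Sokolovi\'c \cite{HS}, each such set is
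\begin{itemize}
\item nonorthogonal to the constants, or
\item nonorthogonal to the Manin kernel of a simple nonisotrivial abelian variety, or
\item geometrically trivial.
\end{itemize}
The third kind is the least understood. In order one, a theorem of Hrushovski (see \cite{FM}) implies that each trivial set is nonorthogonal to a \emph{disintegrated} one, whose distinct transcendental solutions are algebraically independent. A disintegrated set lives on an algebraic curve, and this curve is an invariant of the nonorthogonality class. So a classification must begin by saying which curves occur.

Hrushovski and Itai \cite{HI} showed that every curve of genus at least two over the constants occurs. The main open question of Rosen \cite[Introduction]{Rosen} asks for the same statement for every curve of genus at least two. Dupuy and Freitag \cite{DF} gave nonisotrivial examples of genus $3$, $5$ and $7$, using curves whose Jacobians have extra endomorphisms.

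Our first result answers Rosen's question for all curves, of any genus, over any differential field $K$ of characteristic zero. Write the function field of the curve as $K(x,y)$ with $x,y\notin K$. Theorem~\ref{T:every} says that for infinitely many $c\in K$ the equations
\begin{equation}\label{E:every}
\frac{x'}{x^3-2}+\frac{y'}{y^3-3}=c
\end{equation}
define pairwise orthogonal disintegrated sets on the curve. Over $\CC(t)$ one can always take $c=1$, and then there are no algebraic solutions.

The second result concerns the equations studied in \cite{DF}, which come from \emph{global} Kodaira-Spencer forms (KS-forms). Call a differential form \emph{new} if it is not a pullback along a map of curves of degree at least two. We show that a curve $C$ carries a disintegrated equation of this kind if and only if the kernel of
\begin{equation}\label{E:cup}
\smile\KS_C(\delta)\colon H^0(C,\Omega^1)\longrightarrow H^1(C,\OO)
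\end{equation}
contains a new form (Corollary~\ref{C:global}). No hypothesis on the Jacobian is needed. The lifts of such a form to a global KS-form are a line. Over a finitely generated differential field, those that fail to be disintegrated lie in a $\QQ$-affine subspace whose dimension is at most the Mordell-Weil rank (Theorem~\ref{T:MW}).

The third result covers every genus $g\geq2$ and every positive value $r$ of the rank of \eqref{E:cup}. For $1\leq r\leq g$, the curve
\begin{equation}\label{E:Cgr}
C_{g,r}\colon\quad y^2=(x^r-t)(x-1)(x-2)\cdots(x-(2g+1-r))
\end{equation}
over $\QQ(t)$ has geometrically simple Jacobian and rank $r$. The equations given by its global forms are $p(x)(x^r-t)x'=cy$ with $p\neq0$ and $\deg p<g-r$. For coefficients in $\CC(t)$, such an equation is disintegrated exactly when $c\neq0$ (Theorem~\ref{T:hyper}). For instance, distinct nonconstant solutions of
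$$(x-t)(x')^2=(x-1)(x-2)(x-3)(x-4)$$
are algebraically independent over $\CC(t)$, in any number.

\subsection{Forms, classes of forms, and the Manin map}
An autonomous equation of order one is a curve with a differential form, and the theory of \cite{HI} turns on whether that form is new. Noordman, van der Put and Top \cite{NPT} developed this point of view further. Kumbhakar \cite{Kum} constructed explicit autonomous examples on rational, elliptic and hyperelliptic curves. Nonautonomous trivial equations of Abel type, which have genus zero, appear in \cite{KRS}. The use of logarithmic forms with $\QQ$-independent residues, as in \eqref{E:every}, goes back to Rosenlicht \cite{Rosenlicht}.

A nonautonomous equation determines a KS-form only up to multiplication by a rational function. Disintegration therefore requires that \emph{no rational multiple} of the form be a pullback. One then says that its \emph{class} is new. It is observed in \cite[\S6.2]{DF} that global forms on a curve with simple Jacobian are not pullbacks. This does not by itself make their classes new, as the case $c=0$ of Theorem~\ref{T:hyper} shows. Theorem~\ref{T:main} supplies the passage from forms to classes, for a suitable choice of lift.

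The idea is the following. A KS-form $\eta$ has a value $\eta(P)$ at each point where it is regular, and we study the equation $\eta(P)=c$. For global $\eta$, these values come from one of Manin's homomorphisms \cite{Manin} on the Jacobian. Suppose the underlying differential form is new but the equation descends to a quotient curve. Taking a trace, we find that $c$ is an average of values of $\eta$ at algebraic points. It remains to choose $c$ which is not such an average. Allowing logarithmic poles makes the argument available on every curve.

The rank of \eqref{E:cup} has its own history. Simple abelian varieties of intermediate rank were found by Bertrand and Pillay \cite{BP} in dimension four, and in \cite{DF} in odd dimensions. Gonz\'alez-Alonso and Torelli \cite[Theorem 1.1]{GT} realized every positive rank by an algebraic family through any given complex curve, by moving branch points. Our curves \eqref{E:Cgr} use the same device. Their theorem already yields simple Jacobians of every rank over function fields of complex curves. A nonconstructive proof that Manin kernels of simple abelian varieties have every absolute dimension $n\geq2$, joint with Scanlon, is announced in \cite{DF}, where constructive examples over finitely generated fields are described as work in progress. What Theorem~\ref{T:hyper} adds is an explicit model over $\QQ(t)$ in each case, and the classification of the equations on it.

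\subsection{What is left open}
We do not determine the exceptional values of $c$ in general. For logarithmic forms there can be infinitely many (Example~\ref{E:abel}). For global forms there is at most one when the Mordell-Weil rank is zero. In positive rank we do not know whether their number is finite (Question~\ref{Q:finite}).

\section{Generalities and background}

All fields have characteristic zero. We work in a large saturated differentially closed field $(\UU,\delta)$, and write $a'$ for $\delta a$. The letters $K$ and $L$ denote small differential subfields, and $\Kbar$ is the algebraic closure of $K$. A differential field is \emph{finitely generated} if it is so as a differential field over $\QQ$. Curves are smooth, projective and geometrically connected.

\subsection{Kodaira-Spencer forms}
We recall the formalism of \cite{Rosen} and \cite[\S\S3--4]{DF}. Let $C$ be a curve over $K$. The sheaf $\Omega^\tau_{C}$ is generated over $\OO_C$ by $1$ and symbols $\dtau a$. Here $\dtau$ is additive, satisfies the Leibniz rule, and restricts to $\delta$ on $K$. There is an exact sequence
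$$0\to\OO_C\to\Omega^\tau_C\xrightarrow{\ \lambda\ }\Omega^1_C\to0,\qquad \lambda(\dtau a)=da,$$
whose connecting map is \eqref{E:cup}. Thus the forms in the kernel of \eqref{E:cup} are those which lift to $H^0(C,\Omega^\tau_C)$. The rank of \eqref{E:cup} is the \emph{Kodaira-Spencer rank} of $C$. A \emph{KS-form} is a rational section of $\Omega^\tau_C$. It is \emph{global} if it is regular everywhere.

Where $dz$ generates $\Omega^1_C$, a regular KS-form is uniquely $\theta=a\,\dtau z+b$ with $a,b$ regular. Its \emph{value} at a $\UU$-point $P$ is
$$\theta(P)=a(P)\,\delta(z(P))+b(P).$$
This is independent of $z$ and compatible with pullback. Suppose $\lambda(\theta)\neq0$. The points where $\theta$ is regular and has value zero form a strongly minimal set $(C,\theta)^\sharp$ of order one, whose elements we call \emph{solutions}.

Let $D_\theta$ be the derivation of $\Kbar(C)$ which extends $\delta$ and satisfies $aD_\theta z+b=0$. A point $P$ transcendental over $K$ is a solution exactly when evaluation at $P$ is a differential embedding of $(\Kbar(C),D_\theta)$ in $\UU$. We say that $D_\theta$ \emph{has a pole} if it fails to preserve the local ring of some point of $C(\Kbar)$.

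\begin{definition}
A rational differential form or KS-form on $C$ is \emph{old} if, over some extension of $K$, it is a pullback along a morphism of curves $f\colon C\to Y$ of degree at least two. The \emph{class} $[\theta]$ consists of the multiples of $\theta$ by nonzero rational functions. It is \emph{old} if, over some extension of $K$, it has an old member. Forms and classes which are not old are \emph{new}.
\end{definition}

New classes are the $\sim$-essential forms of \cite{Rosen}. For any $w\in\Kbar(C)\setminus\Kbar$, the form $\theta$ is a multiple of $\dtau w-D_\theta w$. So $[\theta]$ contains a pullback along $f$ if and only if the function field of $Y$ is stable under $D_\theta$.

\subsection{Model theory of order one equations}
We call $X=(C,\theta)^\sharp$ \emph{disintegrated} if, for every $L$ over which it is defined, any distinct solutions transcendental over $L$ are algebraically independent over $L$. We use the following theorem of Hrushovski; see \cite[Theorem 6.2]{FM}, and \cite[Theorems 3.3 and 3.6]{FLLN} for this formulation.

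\begin{fact}\label{F:hrush}
Let $X$ be an order one strongly minimal set over $\Kbar$ which is orthogonal to the constants. If some transcendental points of $X$ are algebraically dependent over $\Kbar$, then two of them are. Moreover, each transcendental point is interalgebraic over $\Kbar$ with only finitely many points of $X$.
\end{fact}

The next two statements are of a standard kind; compare \cite[\S5]{DF}. We include proofs because we need to control the field of definition.

\begin{proposition}\label{P:model}
Let $\theta$ be a KS-form over $K$ with $\lambda(\theta)\neq0$. Suppose that $D_\theta$ has a pole and preserves no field strictly between $\Kbar$ and $\Kbar(C)$. Then $(C,\theta)^\sharp$ is disintegrated. Whenever $(C,\theta)^\sharp$ is disintegrated, the class $[\theta]$ is new.
\end{proposition}

\begin{proof}
Let $P$ be a solution transcendental over $K$. Suppose its type over $\Kbar$ is nonorthogonal to the constants. Then some $b\in\Kbar(P)\setminus\Kbar$ has type internal to the constants \cite[Chapter 7, \S4]{Pillay}. By hypothesis $\Kbar\langle b\rangle=\Kbar(P)$. So for some algebraically closed $L\supset K$ over which $P$ is transcendental, $L(P)$ lies in an extension of $L$ generated by constants. It follows that $L(P)$ is itself generated over $L$ by constants \cite[Chapter II, \S1]{Kolchin}. Hence $C_L$ is the base change of a curve over the constants of $L$, and $D_\theta$ is the derivation acting on coefficients. That derivation has no pole, a contradiction. Thus Fact~\ref{F:hrush} applies.

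Let $P=P_1,\dots,P_m$ be the solutions interalgebraic with $P$ over $\Kbar$. Let $F$ be the differential field generated over $\Kbar$ by a canonical parameter of this finite set. Then $F\subseteq\Kbar(P)$ and $P$ is algebraic over $F$, so $F=\Kbar(P)$. An automorphism of $\UU$ over $\Kbar$ sending $P$ to $P_i$ preserves the set. It therefore fixes $F$, and so $P_i=P$. By Fact~\ref{F:hrush}, distinct transcendental solutions are independent over $K$.

Now let $L\supset K$, and suppose that $n$ distinct solutions transcendental over $L$ are dependent over $L$. The dependence is defined over a field of some finite transcendence degree $s$ over $K$. Take $N>s$ copies of the tuple, with the same type over $L$ and independent over $L$. These are $Nn$ distinct solutions, of transcendence degree at most $s+N(n-1)<Nn$ over $K$. This is impossible. The statement also passes from $K$ to any smaller field of definition $K_0$: a dependence among solutions transcendental over $K_0$ can be moved, by an automorphism over $K_0$, to one among solutions transcendental over $K$. So the set is disintegrated.

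Finally, suppose $D_\theta$ preserves $\overline L(Y)$ for some $f\colon C\to Y$ of degree at least two. Derivations extend uniquely to algebraic extensions. So the whole fiber of $f$ through a solution transcendental over $L$ consists of solutions, and these are interalgebraic. This contradicts disintegration.
\end{proof}

\begin{lemma}\label{L:orth}
Let $X_i=(C_i,\theta_i)^\sharp$, for $i=1,2$, be disintegrated and defined over $K$. If they are nonorthogonal, there is an isomorphism $\sigma\colon C_1\to C_2$ over $K$ with $\sigma^*\theta_2\in[\theta_1]$.
\end{lemma}

\begin{proof}
There are an algebraically closed $L\supset K$ and solutions $P_i\in X_i$ which are transcendental and interalgebraic over $L$. By disintegration, $P_2$ has no other conjugate over $L(P_1)$, and vice versa. So $L(P_1)=L(P_2)$, which gives $\sigma$ over $L$. Two such isomorphisms would differ by a nontrivial automorphism of $C_1$ taking generic solutions to solutions. Disintegration forbids this. Hence $\sigma$ is fixed by $\Aut(\UU/K)$.
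\end{proof}

\subsection{Valuations on differential fields}
Discrete valuations are normalized to have value group $\ZZ$, and are assumed trivial on $\QQ$.

\begin{lemma}\label{L:logder}
Let $v$ be a discrete valuation on $K$ with $\delta\OO_v\subseteq\OO_v$, and extend $v$ to $\Kbar$. Then $v(\delta a/a)\geq-1$ for every $a\in\Kbar^{\times}$.
\end{lemma}

\begin{proof}
The derivation is continuous, so we may complete $K$. Let $\OO_0$ be the valuation ring of the maximal unramified subextension of $K(a)$. It is \'etale over $\OO_v$, hence stable under $\delta$. The residue characteristic is zero, so the valuation ring of $K(a)$ is $\OO_0[\pi]$, where $\pi^e=\varpi$ is a uniformizer of $\OO_0$. Now $\delta\pi/\pi=\delta\varpi/(e\varpi)$ has valuation at least $-1$. So $v(\delta b)\geq-1$ for all $b\in\OO_0[\pi]$. Write $a$ as a unit times a power of $\pi$.
\end{proof}

\begin{lemma}\label{L:places}
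Let $K$ be a finitely generated differential field and $\Sigma\subset K$ a finite set.
\begin{enumerate}
\item $K$ is purely transcendental over a subfield $F\supset\Sigma$ which is finitely generated as a field.
\item Let $t\in K$ with $\delta t\neq0$. For all but finitely many $n\in\ZZ$, there is a discrete valuation $v$ on $K$ with $\delta\OO_v\subseteq\OO_v$, $\Sigma\subset\OO_v$ and $v(t-n)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ be a differential transcendence basis. Put $E=\QQ\langle y_1,\dots,y_m\rangle$ and $E_N=\QQ(\delta^jy_i:j\leq N)$. Then $K=E(w)$ for a finite tuple $w$, which we take to contain $\Sigma$, and also $t$ in case (2). For large $N$, the ideal of $w$ over $E$ is defined over $E_N$, and $\delta w$ lies in $F=E_N(w)$. Then $E$ and $F$ are linearly disjoint over $E_N$. So the $\delta^jy_i$ with $j>N$ are algebraically independent over $F$, which proves (1).

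Invert one element of $\QQ[w,\delta^jy_i:j\leq N]$ to obtain a normal ring $A$ containing $\delta w$. The polynomial ring $R=A[\delta^jy_i:j>N]$ is stable under $\delta$ and has fraction field $K$. The map $t\colon\Spec A\to\mathbb A^1_\QQ$ is dominant. So for all but finitely many $n$, the element $t-n$ lies in a height one prime $\mathfrak p$ of $A$. Take $\OO_v=R_{\mathfrak pR}$, the ring of the Gauss valuation.
\end{proof}

\section{Logarithmic Kodaira-Spencer forms and traces}

In this section all curves, points, maps and forms are over $\Kbar$. For a point $P$ of $C$ with local parameter $z$, put
$$M_P=\OO_P\cdot\frac{\dtau z}{z}\ \oplus\ \OO_P\cdot 1 .$$
This module contains the KS-forms regular at $P$.

\begin{lemma}\label{L:local}
Let $u\in\Kbar(C)^\times$ have order $e$ at $P$.
\begin{enumerate}
\item We have $\dtau u/u\in M_P$. If $e\neq0$, then $\dtau u/u$ and $1$ are a basis of $M_P$. In particular $M_P$ does not depend on $z$.
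\item Let $e\neq0$ and $\eta=a\,\dtau u/u+b$ with $a,b\in\OO_P$. If $a(P)\neq0$, then $\lambda(\eta)$ has a simple pole at $P$. If $a(P)=0$, then $\eta$ is regular at $P$ and $\eta(P)=b(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\epsilon z^e$ with $\epsilon$ a unit. Since $\dtau\epsilon/\epsilon$ is regular at $P$, there are $\alpha,\beta\in\OO_P$ with
$$\frac{\dtau u}{u}=(e+z\alpha)\frac{\dtau z}{z}+\beta .$$
This gives (1). For (2), substitute this formula and use $\delta(z(P))=0$.
\end{proof}

\begin{definition}
A KS-form $\eta$ is \emph{logarithmic} if it lies in $M_P$ for every $P$. We write $U_\eta$ for the complement of the poles of $\lambda(\eta)$.
\end{definition}

Global forms are logarithmic, as are linear combinations of forms $\dtau u/u$. A logarithmic form $\eta$ is regular exactly on $U_\eta$. If also $\lambda(\eta)=0$, then $\eta$ is a regular function on $C$, hence an element of $\Kbar$. The property of being logarithmic is preserved by extension of $K$.

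Let $f\colon C\to Y$ be a morphism of degree $d\geq1$. The space of KS-forms on $C$ is obtained from that on $Y$ by extension of scalars along $\Kbar(Y)\subseteq\Kbar(C)$. So the field trace gives a $\Kbar(Y)$-linear map
$$\Tr_f(a\,\dtau w+b)=\Tr(a)\,\dtau w+\Tr(b),\qquad w\in\Kbar(Y)\setminus\Kbar,$$
which is independent of $w$. It lifts the usual trace of differential forms. We extend values to divisors by $\eta(\sum n_PP)=\sum n_P\,\eta(P)$.

\begin{lemma}\label{L:trace}
Pullback and trace preserve logarithmic forms. If $\eta$ is logarithmic on $C$ and $f^{-1}(Q)\subset U_\eta$, then $\Tr_f\eta$ is regular at $Q$ and
$$(\Tr_f\eta)(Q)=\eta(f^*Q).$$
\end{lemma}

\begin{proof}
Let $w$ be a local parameter at a point $Q$ of $Y$. By Lemma~\ref{L:local}(1), the forms $\dtau w/w$ and $1$ are a basis of $M_Q$, and also of $M_P$ for each $P$ over $Q$. This proves the claim about pullbacks. It also shows that $\eta=a\,\dtau w/w+b$ with $a$ and $b$ regular along the fiber. So $\Tr(a)$ and $\Tr(b)$ are regular at $Q$, and $\Tr_f\eta\in M_Q$.

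If the fiber lies in $U_\eta$, then $a$ vanishes on it, so $\Tr(a)(Q)=0$. Writing $e_P$ for the ramification indices, Lemma~\ref{L:local}(2) gives
$$(\Tr_f\eta)(Q)=\Tr(b)(Q)=\sum_P e_P\,b(P)=\eta(f^*Q).\qedhere$$
\end{proof}

\begin{lemma}\label{L:old}
If $\eta$ is logarithmic and $\lambda(\eta)$ is a pullback along $f$, then so is $\eta$.
\end{lemma}

\begin{proof}
The form $\eta-\frac1df^*\Tr_f\eta$ is logarithmic and is killed by $\lambda$. So it lies in $\Kbar$.
\end{proof}

\section{A criterion for disintegration}

\begin{definition}
A logarithmic form $\theta$ over $K$ is \emph{zero-sum free} over $K$ if $\theta(E)\neq0$ for every nonzero effective divisor $E$ supported on $U_\theta(\Kbar)$.
\end{definition}

Thus $\eta-c$ is zero-sum free when $c$ is not the average of a finite list of values of $\eta$ at algebraic points.

\begin{lemma}\label{L:rigid}
Let $\theta$ be zero-sum free over $K$, and let $h\in\Kbar(C)$. If $h\theta$ is logarithmic, then $h\in\Kbar$.
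\end{lemma}

\begin{proof}
Write $\theta=a\,\dtau z/z+b$ at a point $P\in C(\Kbar)$. If $P\notin U_\theta$, then $a(P)\neq0$. If $P\in U_\theta$, then $b(P)=\theta(P)\neq0$. In both cases $h\theta\in M_P$ forces $h\in\OO_P$. So $h$ has no pole.
\end{proof}

\begin{theorem}[Zero-sum criterion]\label{T:criterion}
Let $\theta$ be a logarithmic form which is zero-sum free over $K$, and suppose that $\omega=\lambda(\theta)$ is new. Then $[\theta]$ is new, and $(C,\theta)^\sharp$ is disintegrated and has no point algebraic over $K$. In particular its defining formula isolates a complete type over $\Kbar$.
\end{theorem}

\begin{proof}
An algebraic solution would be a divisor of degree one with value zero, so there is none. We check the two hypotheses of Proposition~\ref{P:model}.

Suppose $D_\theta$ preserves a field strictly between $\Kbar$ and $\Kbar(C)$. Then $\theta=h\,f^*\xi$ for some $f\colon C\to Y$ over $\Kbar$ of degree at least two. So $\Tr_f\theta=\Tr(h)\,\xi$, and
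$$f^*\Tr_f\theta=u\,\theta,\qquad u=\Tr(h)/h .$$
The left side is logarithmic by Lemma~\ref{L:trace}. Hence $u\in\Kbar$ by Lemma~\ref{L:rigid}. If $u\neq0$, then $\omega=f^*(u^{-1}\Tr_f\omega)$ is old. If $u=0$, then $\Tr_f\theta=0$, and Lemma~\ref{L:trace} gives $\theta(f^*Q)=0$ for all but finitely many $Q\in Y(\Kbar)$. Both cases contradict our assumptions.

Next, $\omega$ has a zero. It has at most simple poles, so otherwise it would be an invariant form on an elliptic curve, or a multiple of $dx/x$ on $\PP^1$. These forms are old, by doubling and by squaring. At a zero $P$ of $\omega$ with local parameter $z$, we have $\theta=a\,\dtau z+b$ with $a(P)=0$ and $b(P)=\theta(P)\neq0$. So $D_\theta z=-b/a$ has a pole at $P$.
\end{proof}

We now show that the zero-sum condition can always be met.

\begin{proposition}\label{P:exist}
Let $\eta$ be a logarithmic form over a finitely generated differential field $K$.
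\begin{enumerate}
\item If $\delta=0$ on $K$, then $\eta-c$ is zero-sum free over $K$ for all but one $c\in K$.
\item If $t\in K$ and $\delta t\neq0$, then $\eta-(t-n)^{-2}$ is zero-sum free over $K$ for all but finitely many $n\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), the function $b$ in $\eta=a\,\dtau z/z+b$ does not depend on $z$. It is therefore regular everywhere, and so lies in $K$. All values of $\eta$ at algebraic points equal $b$.

For (2), embed $C$ in projective space. Consider a standard affine chart $V$ of $C$, with coordinates $x_j$. Choose a nonzero $u\in K[V]$ which vanishes at the poles of $\lambda(\eta)$ in $V$. We claim that
\begin{equation}\label{E:chart}
\eta=b+\sum_j a_j\,\dtau x_j+e\,\frac{\dtau u}{u},\qquad b,a_j,e\in K[V].
\end{equation}
Membership in a submodule can be tested after extending scalars to $\Kbar$ and localizing at each point. At points of $U_\eta$, the forms $1$ and $\dtau x_j$ suffice. At the other points $1$ and $\dtau u/u$ suffice, by Lemma~\ref{L:local}. This proves the claim.

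Let $Z$ be the finite set of points of $U_\eta(\Kbar)$ at which $u$ vanishes for some chart. For every chart, represent $b,a_j,e$ by polynomials in the $x_j$. Let $\Sigma$ consist of their coefficients, together with the coefficients of the monic minimal polynomials of the values $\eta(P)$ for $P\in Z$. Take $n$ and $v$ as in Lemma~\ref{L:places}(2), and extend $v$ to $\Kbar$.

The values of $\eta$ on $Z$ are integral. Any other $P\in U_\eta(\Kbar)$ has integral coordinates in some chart, so \eqref{E:chart} and Lemma~\ref{L:logder} give $v(\eta(P))\geq-1$. Since $v$ is trivial on $\QQ$, averages of values satisfy the same bound. But $v((t-n)^{-2})\leq-2$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\eta$ be a logarithmic form on a curve $C$ over any differential field $K$, with $\omega=\lambda(\eta)\neq0$. The following are equivalent.
\begin{enumerate}
\item The form $\omega$ is new.
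\item The class $[\eta-c]$ is new for some $c\in\UU$.
\item There is an infinite set of $c\in K$ for which the sets $(C,\eta-c)^\sharp$ are disintegrated and pairwise orthogonal.
\end{enumerate}
If $K$ is finitely generated, the sets in (3) can be chosen to have no point algebraic over $K$.
\end{theorem}

\begin{proof}
Proposition~\ref{P:model} gives (3)$\Rightarrow$(2). Lemma~\ref{L:old}, applied to $\eta-c$ over a large enough field, gives (2)$\Rightarrow$(1).

Assume (1). We may replace $K$ by a finitely generated field of definition. By Proposition~\ref{P:exist}, the set $T$ of $c\in K$ with $\eta-c$ zero-sum free is infinite. Theorem~\ref{T:criterion} applies to each $c\in T$. It remains to see that nonorthogonality has finite classes on $T$.

Suppose $c_1,c_2\in T$ give nonorthogonal sets. By Lemmas~\ref{L:orth} and~\ref{L:rigid}, there are $\sigma\in\Aut(C)$ and $u\in\Kbar^\times$ with
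$$\sigma^*\eta-c_2=u(\eta-c_1).$$
Then $\sigma^*\omega=u\omega$, so $\sigma$ preserves the set $S$ of poles of $\omega$. We saw that $\omega$ has a zero. Hence $2g-2+|S|>0$, where $g$ is the genus, and there are only finitely many such $\sigma$. Each determines $u$, and then determines $c_2$ from $c_1$.
\end{proof}

\section{New forms on every curve}

A curve of maximal Kodaira-Spencer rank has no global KS-forms other than the elements of $K$. Logarithmic forms, however, are always plentiful.

\begin{lemma}\label{L:residues}
Let $\rho_1,\dots,\rho_m\in\Kbar$ be linearly independent over $\QQ$, and let $u_1,\dots,u_m\in\Kbar(C)\setminus\Kbar$. Suppose $\omega=\sum\rho_i\,du_i/u_i$ is a pullback along $f\colon C\to Y$ over $\Kbar$. If $au_1+bu_2=1$ for some $a,b\in\Kbar^\times$, then $u_1,u_2\in\Kbar(Y)$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $f$, let $N$ be the norm, and put $w_i=N(u_i)/u_i^d$. The identity $f^*\Tr_f\omega=d\cdot\omega$ says that $\sum\rho_i\,dw_i/w_i=0$. Taking residues and using the independence of the $\rho_i$, we see that no $w_i$ has a zero or a pole. So $u_i^d\in\Kbar(Y)$.

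An embedding of $\Kbar(C)$ over $\Kbar(Y)$ into an algebraic closure therefore multiplies $u_i$ by a root of unity $\epsilon_i$. This gives $a(\epsilon_1-1)u_1+b(\epsilon_2-1)u_2=0$. The ratio $u_1/u_2$ is not in $\Kbar$, because $au_1+bu_2=1$. So $\epsilon_1=\epsilon_2=1$.
\end{proof}

\begin{theorem}\label{T:every}
Let $C$ be a curve of any genus over any differential field $K$. Write $K(C)=K(x,y)$ with $x,y\notin K$, and put
$$\eta=\frac{\dtau x}{x^3-2}+\frac{\dtau y}{y^3-3}.$$
\begin{enumerate}
\item There is an infinite set of $c\in K$ for which the classes $[\eta-c]$ are new and the sets $(C,\eta-c)^\sharp$ are disintegrated and pairwise orthogonal.
\item Suppose $K$ is algebraic over $k(t)$, where $k$ is a field of constants and $\delta t=1$. Then for every nonzero $c\in k[t]$, the set $(C,\eta-c)^\sharp$ is disintegrated and has no point algebraic over $K$.
\end{enumerate}
\end{theorem}

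\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_0$ be the cube roots of $2$, and $\beta_1,\beta_2,\beta_0$ those of $3$. For $i=1,2$ put
$$u_i=\frac{x-\alpha_i}{x-\alpha_0},\qquad u_{i+2}=\frac{y-\beta_i}{y-\beta_0},\qquad \rho_i=\frac{\alpha_i}6,\qquad\rho_{i+2}=\frac{\beta_i}9 .$$
The roots are constants, and each triple has sum zero. So partial fractions give
$$\eta=\sum_{i=1}^4\rho_i\,\frac{\dtau u_i}{u_i},$$
and $\eta$ is logarithmic. The $\rho_i$ are linearly independent over $\QQ$, because $3/2$ is not a cube in $\QQ(\sqrt{-3})$. By taking residues, we see that the poles of $\omega=\lambda(\eta)$ are exactly the zeros and poles of the $u_i$. In particular $\omega\neq0$.

Each of the pairs $(u_1,u_2)$ and $(u_3,u_4)$ satisfies a relation as in Lemma~\ref{L:residues}. So if $\omega$ is a pullback from $Y$, over any extension of $K$, then $x$ and $y$ are functions on $Y$. Hence $\omega$ is new, and (1) follows from Theorem~\ref{T:main} and Proposition~\ref{P:model}.

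For (2), let $v$ be the valuation of $k(t)$ at infinity, extended to $\Kbar$. The derivation $t^2\delta$ preserves the valuation ring of $k(t)$. Lemma~\ref{L:logder} applied to this derivation gives $v(\delta a/a)\geq1$ for all $a\in\Kbar^\times$. For $P\in U_\eta(\Kbar)$ we have $\eta(P)=\sum\rho_i\,\delta(u_i(P))/u_i(P)$, so $v(\eta(P))\geq1$. Since $v(c)\leq0$, the form $\eta-c$ is zero-sum free. Apply Theorem~\ref{T:criterion}.
\end{proof}

\begin{cor}
Every curve $C$ over $\UU$ is the curve attached to infinitely many nonorthogonality classes of trivial order one sets. If $C$ does not descend to the constants, these sets are orthogonal to every strongly minimal set defined over the constants.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{T:every}. Suppose a disintegrated set $X$ on $C$ is nonorthogonal to a strongly minimal set defined over a small field of constants $k$. Then $X$ is nonorthogonal to $\phi(X)$ for each $\phi\in\Aut(\UU/k)$. By Lemma~\ref{L:orth} we get $\phi(C)\cong C$. So the moduli point of $C$ is defined over $k$, and $C$ descends to $\overline k$.
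\end{proof}

\section{Global forms and the Manin map}

\subsection{Curves which carry a global new class}

\begin{cor}\label{C:global}
Let $C$ be a curve of genus $g$ over $K$. The following are equivalent.
\begin{enumerate}
\item Some global KS-form over $K$ has new class.
\item Global KS-forms over $K$ define infinitely many pairwise orthogonal disintegrated sets on $C$.
\item The kernel of \eqref{E:cup} contains a new form.
\end{enumerate}
If $g\geq2$ and the Jacobian is geometrically simple, these hold exactly when the Kodaira-Spencer rank is less than $g$.
\end{cor}

\begin{proof}
The equivalence is Theorem~\ref{T:main}. Let $g\geq2$. If a nonzero holomorphic form is a pullback from $Y$ in degree at least two, then it comes from a holomorphic form, so $0<g(Y)<g$. The Jacobian of $Y$ is then a proper isogeny factor of that of $C$. So for a simple Jacobian every nonzero holomorphic form is new.
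\end{proof}

Let $\eta$ be a global form and $J$ the Jacobian of $C$. For a nonconstant $u\colon C\to\PP^1$, the form $\Tr_u\eta$ lies in $\Kbar$, since $\PP^1$ has no nonzero holomorphic differentials. Lemma~\ref{L:trace} gives $\eta(u^*0)=\eta(u^*\infty)$. So $\eta$ vanishes on principal divisors and induces a homomorphism $J(\Kbar)\to\Kbar$. This is a first order Manin map \cite{Manin}. It commutes with the Galois action, and so sends $J(K)$ to $K$.

\begin{theorem}\label{T:MW}
Let $\eta$ be a global form over $K$ with $\lambda(\eta)$ new. Let $\kappa$ be a canonical divisor over $K$, and put $c_0=\eta(\kappa)/(2g-2)$. For every $c\in K$ outside
$$c_0+\QQ\cdot\eta(J(K)),$$
the set $(C,\eta-c)^\sharp$ is disintegrated and has no point algebraic over $K$. If $K$ is a finitely generated differential field, then $J(K)$ is a finitely generated group, so the excluded set is a finite dimensional $\QQ$-affine space. If $J(K)$ is torsion, the only excluded value is $c_0$.
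\end{theorem}

\begin{proof}
Note that $g\geq2$, since a new holomorphic form has a zero. Suppose $\eta-c$ is not zero-sum free, so that $\eta(E)=c\deg E$ for some nonzero effective $E$. Replacing $E$ by the sum of its conjugates, we may assume it is defined over $K$. Then $(2g-2)E-(\deg E)\kappa$ gives a point of $J(K)$ with value $(2g-2)(\deg E)(c-c_0)$. The first assertion now follows from Theorem~\ref{T:criterion}.

If $K$ is finitely generated, use Lemma~\ref{L:places}(1) to choose $F$ over which $J$ is defined. Abelian varieties contain no rational curves, so $J(K)=J(F)$. This group is finitely generated by the theorem of Mordell, Weil and N\'eron \cite[Chapter 6]{Lang}.
\end{proof}

\subsection{Applications to hyperelliptic curves}
Fix $g\geq2$ and $1\leq r\leq g$. Put $h(x)=\prod_{j=1}^{2g+1-r}(x-j)$. Let $C=C_{g,r}$ be the curve $y^2=(x^r-t)h(x)$ over $\QQ(t)$, with $\delta=d/dt$, and let $J$ be its Jacobian.

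\begin{theorem}\label{T:hyper}
\begin{enumerate}
\item The geometric endomorphism ring of $J$ is $\ZZ$.
\item The global KS-forms on $C$ over any $L\supseteq\QQ(t)$ are
$$\theta_{p,c}=p(x)(x^r-t)\frac{\dtau x}{y}-c,\qquad p\in L[x],\quad\deg p<g-r,\quad c\in L .$$
So $C$ has Kodaira-Spencer rank $r$, and the Manin kernel of $J$ has absolute dimension $g+r$.
\item Let $L=\CC(t)$ and $p\neq0$. If $c\neq0$, then $(C,\theta_{p,c})^\sharp$ is disintegrated and has no point algebraic over $\CC(t)$. If $c=0$, then the class is old and the set is nonorthogonal to the constants.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is a Picard-Lefschetz argument of a classical type; compare \cite{ACampo}. Put $t=s^r$ and let $\zeta$ be a primitive $r$th root of unity. The finite branch points $\zeta^is$ and $j$ are single-valued functions of $s\in\CC$. The first homology of a smooth fiber with coefficients in $\ZZ/2$ is the space of even subsets of these $2g+1$ points. Its intersection pairing is the parity of the intersection of subsets \cite[Chapter IIIa]{Mumford}.

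At $s=\zeta^{-i}j$ the points $\zeta^is$ and $j$ collide, and no others do. The local monodromy is the square of the Dehn twist along a vanishing cycle. Transport this cycle to a fixed general fiber, and call its class $\gamma_{ij}$. Its reduction modulo $2$ is $\{\zeta^is,j\}$. These pairs are the edges of a complete bipartite graph, which is connected. So they span the even subsets, and the $\gamma_{ij}$ span rational homology. Moreover $\langle\gamma_{ij},\gamma_{i'j'}\rangle$ is odd when the two edges share exactly one vertex.

An endomorphism $\alpha$ of $J$ is defined over a finite extension of $\CC(s)$. Its action on homology therefore commutes with a finite index subgroup of the monodromy group. In particular it commutes with a power of each of these twists. For $\gamma=\gamma_{ij}$ and all $v$, this says
$$\langle v,\gamma\rangle\,\alpha\gamma=\langle\alpha v,\gamma\rangle\,\gamma .$$
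So $\alpha\gamma=a_\gamma\gamma$ for a scalar $a_\gamma$, and $\langle\alpha v,\gamma\rangle=a_\gamma\langle v,\gamma\rangle$. Taking $v$ to be another vanishing cycle shows that adjacent edges have the same scalar. By connectedness $\alpha$ acts on homology as a scalar, so $\alpha\in\ZZ$.

(2) The holomorphic forms are $q(x)\,dx/y$ with $\deg q<g$. Consider the lift $\eta_q=q(x)\,\dtau x/y$. It is regular away from the Weierstrass points. At the Weierstrass point over a root $j$ of $h$, put $u=x-j$. At infinity, put $u=x$. In both cases $\eta_q=(qu/y)\,\dtau u/u$, and $qu/y$ vanishes at the point. So $\eta_q$ is regular there by Lemma~\ref{L:local}.

Let $W_1,\dots,W_r$ be the Weierstrass points over the roots $a_i$ of $x^r-t$. We have $\dtau x=\dtau(x-a_i)+\delta a_i$, with $\delta a_i\neq0$. By the same argument, $\eta_q-\delta(a_i)\,q/y$ is regular at $W_i$. So if $\eta_q+b$ is global, the function $b$ has at most simple poles at the $W_i$ and no others. Since $r\leq g$, vanishing at the $W_i$ imposes $r$ independent conditions on holomorphic forms. Riemann-Roch then gives $h^0(W_1+\dots+W_r)=1$, so $b\in L$. Thus $\eta_q+b$ is global if and only if $b\in L$ and $q(a_i)=0$ for all $i$.

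Hence the kernel of \eqref{E:cup} has dimension $g-r$. The statement on Manin kernels follows from Buium's formula, that the absolute dimension is $g$ plus the Kodaira-Spencer rank; see \cite[Theorems 6.1 and 6.5]{DF}.

(3) If $c=0$ the class is $[\dtau x]$, and both claims are clear. Let $c\neq0$. By (1), the form $\lambda(\theta_{p,c})$ is new. We will show that $\theta_{p,0}(E)=0$ for every divisor $E$ defined over $\CC(t)$. Summing over conjugates, as in Theorem~\ref{T:MW}, then shows that $\theta_{p,c}$ is zero-sum free, and Theorem~\ref{T:criterion} applies.

By linearity we may take $p=x^k$ with $0\leq k<g-r$, and take $E$ to be a closed point. The hyperelliptic involution negates $\theta_{p,0}$, so its value at a Weierstrass point is zero. For any other closed point, write the residue field as $\CC(B)$, where $t\colon B\to\PP^1$ is a finite cover. Then $x$ and $y$ are functions on $B$, and
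$$\theta_{p,0}(E)\,dt=\Tr_{B/\PP^1}\varphi,\qquad\varphi=\frac{x^k(x^r-t)\,dx}{y}.$$
We may assume that $x$ is nonconstant on $B$. We have
$$\varphi^2=\psi_{2k+r}-t\,\psi_{2k},\qquad \psi_m=\frac{x^m\,(dx)^2}{h(x)} .$$
On the $x$-line, the quadratic differential $\psi_m$ has order $2g-r-3-m$ at infinity. Since $2k+r\leq2g-r-2$, both $\psi_{2k+r}$ and $\psi_{2k}$ have at most simple poles. This property is preserved under pullback to $B$.

So where $t$ is finite, $\varphi^2$ has order at least $-1$, and $\varphi$ is holomorphic. At a pole of $t$, the differential $\varphi^2/t$ has order at least $-1$, so $\varphi/t$ is holomorphic. Therefore $\Tr_{B/\PP^1}\varphi$ has at most a simple pole at infinity and no other pole. It is zero by the residue theorem.
\end{proof}

Every integer $n\geq3$ has the form $g+r$ with $g\geq2$ and $1\leq r\leq g$. So each such $n$ is the absolute dimension of the Manin kernel of an explicit simple Jacobian over $\QQ(t)$.

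\subsection{Exceptional lifts}
One might hope that Theorem~\ref{T:main} holds for all but finitely many $c$. This is false for logarithmic forms.

\begin{example}\label{E:abel}
On $\PP^1$ over $\QQ(t)$, consider
$$\eta=\frac{(x-t)\,\dtau x}{x(x-1)}=t\,\frac{\dtau x}{x}+(1-t)\frac{\dtau (x-1)}{x-1}.$$
The form $\lambda(\eta)$ is new by Lemma~\ref{L:residues}. For $n\geq1$ put
$$f_n=\frac{x^n\,(nx-(n+1)t)}{n-(n+1)t},\qquad c_n=\frac1{(n+1)t-n}.$$
Differentiating gives
$$\dtau f_n=\frac{n(n+1)\,x^n(x-1)}{n-(n+1)t}\,(\eta-c_n).$$
So each class $[\eta-c_n]$ is old, and the equation has a first integral of degree $n+1$.
\end{example}

\begin{question}\label{Q:finite}
Let $\eta$ be a global form over a finitely generated differential field $K$, with $\lambda(\eta)$ new. Is $[\eta-c]$ new for all but finitely many $c\in K$?
\end{question}

Theorem~\ref{T:MW} answers this when $J(K)$ has rank zero. In positive rank the difficulty is to bound the degree of a possible first integral, which is an instance of the Poincar\'e problem \cite{LN}.

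\end{document}
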